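\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\g{\mathfrak{g}}
\newcommand\kk{\mathfrak{k}}
\newcommand\pp{\mathfrak{p}}
\newcommand\qq{\mathfrak{q}}
\newcommand\sss{\mathfrak{s}}
\newcommand\zz{\mathfrak{z}}
\newcommand\cA{\mathcal{A}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\setcounter{tocdepth}{1}

\title{Locally polar submanifolds of symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider submanifolds with flat normal bundle whose normal spaces are tangent to totally geodesic
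submanifolds, the sections. We prove that in an irreducible compact symmetric space of rank greater than
one the sections of such a submanifold are flat, unless it is a point. No group action, global foliation,
completeness or condition on the focal points is assumed, and the proof uses no classification. We also
prove that every germ of an isoparametric submanifold in a simply connected symmetric space of nonnegative
curvature extends to a leaf of a global polar foliation. In the irreducible case of higher rank, the germs
of positive dimension and codimension at least two therefore belong to principal orbits of Hermann actions.
\end{abstract}

\maketitle

\section{Introduction and main results}

A submanifold $L$ of a Riemannian manifold {\em has sections} if each of its normal spaces is the tangent
space of a totally geodesic submanifold. We call $L$ {\em locally polar} if it has sections and its normal
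bundle is flat. Equivalently, $L$ is locally a fibre of a Riemannian submersion with integrable horizontal
distribution \cite[Proposition~2.3]{hlo}. The model examples are the principal orbits of {\em polar
actions} and the regular leaves of {\em polar foliations}. These are the isometric actions and singular
Riemannian foliations for which every point lies on a complete immersed submanifold meeting all orbits or
leaves, always orthogonally. They are called {\em hyperpolar} if their sections are flat. Our main result
is that on irreducible compact symmetric spaces of higher rank the flatness of the sections is a local
phenomenon: it already holds for every locally polar submanifold of positive dimension.

Compact symmetric spaces of rank one carry many polar actions with non-flat sections; they were studied by
Podest\`a and Thorbergsson~\cite{pth}. Biliotti~\cite{biliotti} conjectured that non-trivial examples of
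this kind do not exist on irreducible compact symmetric spaces of higher rank. Kollross proved this by
classification for the spaces with simple isometry group~\cite{k07} and for the exceptional
groups~\cite{k09}, and Kollross and Lytchak~\cite{kol} completed the proof. Reducible spaces were treated
by Kramer and Lytchak~\cite{krl}.

In \cite[Section~2]{k07} Kollross conjectured that homogeneity is irrelevant, more precisely, that
submanifolds with parallel focal structure in these spaces are equifocal in the sense of Terng and
Thorbergsson~\cite{tt}. Koike~\cite{koike} bounded the codimension of a complete counterexample.
Lytchak~\cite{lytchak} used spherical buildings to show that polar foliations of codimension at least
three, other than the foliation by points, are hyperpolar. Very recently Wiesendorf~\cite{wiesendorf}
settled the case of codimension two. Both proofs require a foliation of the whole space, since they use
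its singular leaves, its Weyl group and Wilking's dual foliation. We remove all global hypotheses, and
the hypothesis on the focal structure as well.

\begin{maintheorem}\label{ThmFlat}
Let $M$ be an irreducible symmetric space of compact type and rank greater than one. Let $L\subset M$ be a
connected submanifold of positive dimension which has sections. If the normal bundle of $L$ is flat, or
merely if the normal curvature tensor vanishes at one point, then all sections of $L$ are flat.
\end{maintheorem}

Theorem~\ref{ThmFlat} contains the hyperpolarity theorems quoted above for irreducible spaces. It does not
follow from them, because a locally polar submanifold is in general not part of a leaf of any polar
foliation of~$M$; see Section~\ref{Examples}, where we also discuss the necessity of the hypotheses. For
reducible spaces we obtain the following local form of the decomposition theorems
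\cite[Theorem~1.2]{lytchak} and \cite[Section~5]{wiesendorf}.

\begin{maintheorem}\label{ThmSplit}
Let $L$ be a connected locally polar submanifold of a simply connected symmetric space $M$ of nonnegative
curvature. Then there is a Riemannian splitting $M=M_0\times M_1\times\dots\times M_r\times M'$, in which
$M_0$ and $M'$ may be points and $r\ge0$, such that $L$ is locally a product
$L_0\times L_1\times\dots\times L_r\times\{q\}$ of locally polar submanifolds with the following
properties.
\begin{enumerate}
\item The sections of $L_0\subset M_0$ are flat.
\item For $i\ge1$, the space $M_i$ is compact of rank one, $\dim L_i>0$, and the sections of
$L_i\subset M_i$ have dimension at least two and constant positive curvature.
\end{enumerate}
\end{maintheorem}

Next we determine which locally polar submanifolds do come from global foliations. Following Heintze, Liu
and Olmos~\cite{hlo}, a locally polar submanifold is {\em isoparametric} if its nearby parallel
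submanifolds have constant mean curvature in the radial direction. We say that it has {\em parallel focal
structure} if the differential of the normal exponential map has locally constant rank along every locally
defined parallel normal field. Both conditions are local. Terng \cite[Theorem~3.4]{terng} proved that
isoparametric submanifolds of Euclidean space extend to complete ones. See~\cite{cly} for recent work on
products of space forms. We are not aware of an earlier extension theorem for general compact symmetric
spaces, even for hypersurfaces.

\begin{maintheorem}\label{ThmExtend}
For a connected locally polar submanifold $L$ of a simply connected symmetric space $M$ of nonnegative
curvature, the following are equivalent.
\begin{enumerate}
\item $L$ is isoparametric.
\item $L$ has parallel focal structure.
\item $L$ is an open part of a closed embedded regular leaf of a polar foliation of~$M$.
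\end{enumerate}
\end{maintheorem}

The implication (3)$\Rightarrow$(1) is a theorem of Liu and Radeschi \cite[Theorem~1.1]{lr}; the point of
Theorem~\ref{ThmExtend} is the converse. Together with the results of Christ~\cite{christ} and
Kollross~\cite{k02} it gives the conjecture of~\cite{k07}, for submanifolds with sections, without any
completeness assumption.

\begin{maincorollary}\label{CorHermann}
Let $M$ be a simply connected irreducible symmetric space of compact type and rank greater than one. Let
$L\subset M$ be a connected locally polar submanifold of positive dimension which is isoparametric or has
parallel focal structure. Then $L$ is an open part of a compact equifocal submanifold. If the codimension
is at least two, then $L$ is an open part of a principal orbit of a Hermann action.
\end{maincorollary}

In the same way, Theorem~\ref{ThmExtend} turns the classification of polar foliations of the Cayley plane
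by Dom\'inguez-V\'azquez, Mendes and Radeschi~\cite{dmr} into a classification of all germs of
isoparametric submanifolds of that space. We do not classify the equifocal hypersurfaces in spaces of
higher rank; this problem remains open.

The closest precursor of our proof of Theorem~\ref{ThmFlat} is \cite[Sections~3 and~4]{wiesendorf}. There
the periodicity of horizontal geodesics is used, as in \cite[Lemma~4.2]{lr}, to show that a shape operator
vanishes on the kernel of the corresponding Jacobi operator, and the Ricci equation then becomes a
vanishing sum of two squares. We also use the Ricci equation in this way, with two new ingredients. First,
we derive the vanishing of the shape operator from Whitehead's lemma, so that it holds locally and for
{\em complex} normal vectors. Second, we apply the resulting identity to nilpotent complex normal vectors.
This replaces the Weyl group and the dual foliation.

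The paper has two parts. After fixing notation in Section~\ref{Prelim}, we prove the identity just
mentioned in Section~\ref{Criterion} and use it in Section~\ref{DeRham} to locate the non-flat factors of
a section. This is all that is needed for Theorems~\ref{ThmFlat} and~\ref{ThmSplit}. In
Section~\ref{Weyl} we attach a Weyl group to a germ of an isoparametric submanifold. In
Section~\ref{Extension} we show that its invariants extend to analytic functions on all of~$M$. The proofs
of the main results are assembled in Section~\ref{Proofs}.

\tableofcontents

\section{Preliminaries and examples}\label{Prelim}

\subsection{Notation}
Submanifolds are smooth, immersed and connected. Unless stated otherwise, $M$ is a simply connected
symmetric space of nonnegative curvature and $G$ is the universal cover of its transvection group. We refer
to~\cite{helgason} for the basic theory. The stabilizer $K$ of a point $p$ is connected. We write
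$\g=\kk\oplus\pp$ for the eigenspace decomposition of the associated involution~$\theta$ and identify $\pp$
with $T_pM$. We fix an inner product on $\g$ which is invariant under $G$ and $\theta$ and induces the
metric of~$M$. The curvature tensor is $R(X,Y)Z=-[[X,Y],Z]$. The Jacobi operator
$R_X=R(\,\cdot\,,X)X=-(\ad X)^2|_\pp$ is positive semidefinite.

Brackets and inner products are extended complex bilinearly. A bar denotes conjugation of $\g_\C$ with
respect to~$\g$, and $|\xi|^2=\ip{\xi}{\bar\xi}$.

Tangent spaces of totally geodesic submanifolds through $p$ are the Lie triple systems $\nu\subset\pp$. We
call $\nu$ {\em irreducible} if $[\nu,\nu]$ is non-zero and acts irreducibly on~$\nu$. In this case the Lie
algebra $[\nu,\nu]\oplus\nu$ is semisimple. By the de Rham decomposition, every Lie triple system is the
orthogonal sum of an abelian one and of irreducible ones, and these summands commute with each other.

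\subsection{The shape operators}
Let $L\subset M$ have sections and let $p\in L$. Put $\nu=\nu_pL$ and $V=T_pL$. We denote by $A_X$ the
shape operator in the direction $X\in\nu$.

\begin{lemma}\label{Basic}
Parallel transport in the normal bundle of $L$ preserves the triple product $[[X,Y],Z]$. For
$X,Y,Z\in\nu$ and $v\in V$ we have
\begin{equation}\label{EqS}
A_{[[X,Y],Z]}v=[[A_Xv,Y],Z]+[[X,A_Yv],Z]+[[X,Y],A_Zv].
\end{equation}
If the normal curvature vanishes at $p$, then for $X,Y\in\nu$ and $u,v\in V$
\begin{equation}\label{EqR}
\ip{[u,v]}{[X,Y]}+\ip{A_Xu}{A_Yv}-\ip{A_Yu}{A_Xv}=0.
\end{equation}
\end{lemma}

\begin{proof}
Extend $X,Y,Z$ to parallel normal fields along a curve in $L$ with velocity~$v$. Then $R(X,Y)Z$ is a normal
field, and $\nabla R=0$ gives
\[
-\nabla_v\big(R(X,Y)Z\big)=R(A_Xv,Y)Z+R(X,A_Yv)Z+R(X,Y)A_Zv.
\]
The right hand side is tangent to $L$, since the curvature form vanishes whenever one argument lies in $V$
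and three lie in~$\nu$. This proves the first two assertions. The last one follows from the Ricci equation
\[
\ip{R^\perp(u,v)X}{Y}=\ip{R(u,v)X}{Y}+\ip{A_Yu}{A_Xv}-\ip{A_Xu}{A_Yv}
\]
and from $\ip{R(u,v)X}{Y}=-\ip{[u,v]}{[X,Y]}$.
\end{proof}

\subsection{Examples}\label{Examples}
Every hypersurface is locally polar. For examples of higher codimension, take a hyperpolar action of
cohomogeneity $k\ge3$. The regular part of its orbit space is flat, and the preimage of any curve in it is
locally polar of codimension $k-1$. If the curve has non-constant curvature, the focal distances of the
preimage vary. Such a submanifold is not part of a regular leaf of a polar foliation of~$M$.

The hypotheses of Theorem~\ref{ThmFlat} are needed. A geodesic in $M$ has globally flat normal bundle, and
its focal data are invariant under the transvections along it, but its normal spaces are not abelian.
Thus the existence of sections must be included in the notion of parallel focal structure, as it is
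in~\cite{toeben}, for the conjecture of~\cite{k07} to hold. A real Grassmannian of higher rank inside the
corresponding complex Grassmannian has non-flat sections, so the condition on the normal curvature cannot
be omitted. Counterexamples in rank one are given in~\cite{pth}. Counterexamples in irreducible spaces of
noncompact type and higher rank are given in~\cite{bdt} and~\cite{dv}.

\section{A necessary condition for polarity}\label{Criterion}

This section and the next are purely algebraic. Throughout both, $\nu\subset\pp$ is an {\em irreducible}
Lie triple system, $V$ is its orthogonal complement in~$\pp$, and $X\mapsto A_X$ is a linear map from $\nu$
to the symmetric endomorphisms of $V$ which satisfies \eqref{EqS} and~\eqref{EqR}. We put
\[
\sss=[\nu,\nu]\oplus\nu,\qquad V_0=\{v\in V\mid[\nu,v]=0\}.
\]
Note that $[\nu,\nu]$ leaves both $\nu$ and $V$ invariant. The first lemma rests on the classical fact that
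derivations of semisimple Lie triple systems are inner, cf.~\cite{lister}. We include the argument in the
form we need.

\begin{lemma}\label{Whitehead}
If $Z\in\nu_\C$ and $v\in V_\C$ satisfy $[Z,v]=0$, then $A_Zv=0$.
\end{lemma}

\begin{proof}
Fix $u\in V$ and define $\beta\colon\nu\to\pp$ by $\beta X=A_Xu$. We extend $\beta$ to $\sss$ by
\[
\beta\Big(\sum_j[X_j,Y_j]\Big)=\sum_j\big([\beta X_j,Y_j]+[X_j,\beta Y_j]\big),\qquad X_j,Y_j\in\nu.
\]
This is well defined. Indeed, if $\sum_j[X_j,Y_j]=0$, then \eqref{EqS} shows that the right hand side
commutes with~$\nu$. It also lies in $[\nu,\g]$, which is orthogonal to the centralizer of~$\nu$. Hence it
is zero.

The identity $\beta[a,c]=[\beta a,c]+[a,\beta c]$ holds for all $a\in\sss$ and $c\in\nu$, by the definition
and by~\eqref{EqS}. By the Jacobi identity, the elements $c$ for which it holds for all $a$ form a
subalgebra. So $\beta\colon\sss\to\g$ is a cocycle. As $\sss$ is semisimple, Whitehead's lemma provides
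$\kappa\in\g$ with $A_Xu=[\kappa,X]$ for all $X\in\nu$. Therefore
\[
\ip{A_Zv}{u}=\ip{v}{A_Zu}=\ip{v}{[\kappa,Z]}=\ip{[Z,v]}{\kappa}=0.
\]
Since $u\in V$ was arbitrary, $A_Zv=0$.
\end{proof}

\begin{lemma}\label{Identity}
For all $Z\in\nu_\C$ and $v\in V_\C$ we have
\[
|[Z,v]|^2+|A_Zv|^2=|[\bar Z,v]|^2+|A_{\bar Z}v|^2.
\]
In particular, $[Z,v]=0$ implies $[\bar Z,v]=0$.
\end{lemma}

\begin{proof}
Substituting $(v,\bar v,Z,\bar Z)$ for $(u,v,X,Y)$ in \eqref{EqR} gives
\[
\ip{[v,\bar v]}{[Z,\bar Z]}+|A_Zv|^2-|A_{\bar Z}v|^2=0.
\]
The first term equals
\[
\ip{[[Z,\bar Z],v]}{\bar v}=\ip{[Z,[\bar Z,v]]}{\bar v}-\ip{[\bar Z,[Z,v]]}{\bar v}
=-|[\bar Z,v]|^2+|[Z,v]|^2.
\]
This proves the identity. If $[Z,v]=0$, its left hand side vanishes by Lemma~\ref{Whitehead}.
\end{proof}

\begin{proposition}\label{Centralizer}
For every non-zero $Z\in\nu_\C$, the space $C(Z)=\{v\in V_\C\mid[Z,v]=0\}$ is equal to $(V_0)_\C$.
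\end{proposition}

\begin{proof}
By Lemma~\ref{Identity}, we have $C(Z)=C(\bar Z)=\overline{C(Z)}$ for every $Z\in\nu_\C$. Let
$T\in[\nu,\nu]$ and put $g_z=\exp(z\ad T)$ for $z\in\C$. These automorphisms of $\g_\C$ preserve $\nu_\C$
and~$V_\C$. So $g_zC(Z)=C(g_zZ)$ is invariant under conjugation, which means that
$g_zC(Z)=g_{\bar z}C(Z)$. Thus $g_{it}$ preserves $C(Z)$ for all real~$t$. Differentiating, we obtain
$[T,C(Z)]\subset C(Z)$.

It follows that $\{Z'\in\nu_\C\mid[Z',C(Z)]=0\}$ is invariant under $[\nu,\nu]$. This space is also
invariant under conjugation and contains $Z\ne0$. Since $\nu$ is irreducible, it is all of~$\nu_\C$.
\end{proof}

\section{Sections and de Rham factors}\label{DeRham}

We keep the assumptions of Section~\ref{Criterion}.

\begin{theorem}\label{Factor}
There is an irreducible de Rham factor $M_1$ of $M$ whose tangent space $\pp_1$ contains $\nu$ and has
orthogonal complement $V_0$ in~$\pp$. Either $\nu=\pp_1$, or $M_1$ has rank one and $\nu$ has constant
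curvature.
\end{theorem}

\begin{proof}
Let $\zz$ be the centralizer of $\sss$ in~$\g$. Its orthogonal complement is $[\sss,\g]$, which we
decompose orthogonally as $\sss\oplus\qq$. The spaces $\zz$ and $\qq$ are invariant under $\sss$
and~$\theta$. We have $\zz\cap\pp=V_0$, and $V_1=\qq\cap\pp$ is the orthogonal complement of $V_0$ in~$V$.
The kernel of $\ad Z$ is $\theta$-invariant for $Z\in\nu_\C$. So Proposition~\ref{Centralizer} gives
\begin{equation}\label{EqKernel}
\ker\big(\ad Z|_{\qq_\C}\big)\subset\kk_\C\qquad\text{for all }Z\in\nu_\C\setminus\{0\}.
\end{equation}

\smallskip
{\em Step 1: the splitting.} Choose $T\in[\nu,\nu]$ and an eigenvector $E\in\nu_\C$ of $\ad T$ with
non-zero eigenvalue. Then $\ad E$ shifts the eigenvalues of $\ad T$ on $\g_\C$ and is therefore nilpotent.

Let $w\in V_0$. The skew-symmetric map $\ad w$ commutes with $\ad\sss$ and preserves~$\qq$. Hence
$[w,\qq]$ is an $\sss$-submodule of $\qq$ on which $\ad w$ is injective. If it is non-zero, its
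complexification contains a vector $\xi\ne0$ with $[E,\xi]=0$. By \eqref{EqKernel} we have
$\xi\in\kk_\C$. But then $[w,\xi]$ is a non-zero vector in $\qq_\C\cap\pp_\C$ which commutes with~$E$,
contradicting~\eqref{EqKernel}. Thus $[w,\qq]=0$.

Consequently $V_0$ centralizes the subalgebra $\g_1$ generated by $\sss\oplus\qq$. This subalgebra is
normalized by $\zz$ and by $\sss\oplus\qq$. So it is a $\theta$-invariant ideal, and it is semisimple
because it lies in $[\g,\g]$. In particular $V_0$ is orthogonal to $[\g_1,\g_1]=\g_1$. Therefore
\[
\pp_1:=\g_1\cap\pp=\nu\oplus V_1
\]
is the tangent space of a direct factor $M_1$ of compact type. If $V_1=0$, the proof is finished. From now
on let $V_1\ne0$.

\smallskip
{\em Step 2: the rank.} Suppose that $\nu$ contains a two-dimensional abelian subspace~$\mathfrak a$. Then
$\qq$ is the sum of $\theta$-invariant subspaces on each of which $(\ad X)^2=-\lambda(X)^2$ for all
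$X\in\mathfrak a$, where $\lambda$ is a linear form on~$\mathfrak a$. One of these subspaces contains a
non-zero vector $v\in V_1$. For $0\ne X\in\ker\lambda$ we get $[X,v]=0$, contradicting~\eqref{EqKernel}.

Hence, for $0\ne X\in\nu$, the kernel of $R_X$ is $\R X$ on $\nu$ and zero on~$V_1$. As $R_X$ preserves
both spaces, the centralizer of $X$ in $\pp_1$ is $\R X$. So $M_1$ has rank one and is in particular
irreducible.

\smallskip
{\em Step 3: the curvature.} We may assume that $M_1$ does not have constant curvature, and we scale its
sectional curvatures to fill the interval $[1,4]$. Let $X\in\nu$ be a unit vector. Then
$\pp_1=\R X\oplus\pp^{(1)}\oplus\pp^{(2)}$, where $R_X=j^2$ on $\pp^{(j)}\ne0$. This decomposition is
compatible with $\pp_1=\nu\oplus V_1$. It suffices to show that $\nu\cap\pp^{(2)}=0$.

Suppose that $Y\in\nu\cap\pp^{(2)}$ is a unit vector. Then $R_XY=4Y$, and $R_YX=4X$ because $4$ is the
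largest eigenvalue of~$R_Y$. So $X$, $Y$, $[X,Y]$ span a copy of $\mathfrak{su}(2)$. Its root vectors with
respect to $[X,Y]$ are $E=X+iY$ and~$\bar E$.

Consider an irreducible submodule of $\qq_\C$ for this subalgebra, of dimension $n+1$, and a non-zero
vector $\xi$ in it with $[E,\xi]=0$. The vector $(\ad\bar E)^n\xi$ is non-zero and commutes with~$\bar E$.
Both vectors lie in $\kk_\C$ by~\eqref{EqKernel}. Since $\ad\bar E$ interchanges $\kk_\C$ and $\pp_\C$,
the number $n$ is even. The eigenvalues of $\ad X$ on $\mathfrak{su}(2)$ are $0$ and $\pm2i$, so its
eigenvalues on $\qq_\C$ lie in $2i\Z$. We conclude that $V_1\subset\pp^{(2)}$ and $\pp^{(1)}\subset\nu$.

Now $[\pp^{(1)},\pp^{(2)}]$ lies in the $(-1)$-eigenspace of $(\ad X)^2$ on~$\kk$, which is
$[X,\pp^{(1)}]\subset\sss$. Therefore $[\pp^{(1)},V_1]\subset\sss\cap\qq=0$. This
contradicts~\eqref{EqKernel}.
\end{proof}

\section{Focal points and the Weyl group}\label{Weyl}

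\subsection{The volume density}
Let $L\subset M$ be locally polar. In this section and the next we work on a small connected piece of $L$
and identify its normal spaces with one Lie triple system $\nu$ by parallel transport, see
Lemma~\ref{Basic}. For $X\in\nu$, the differential of $p\mapsto\exp_pX$ is given by the Jacobi fields $J_v$
along $t\mapsto\exp_p(tX)$ with $J_v(0)=v\in T_pL$ and $J_v'(0)=-A_Xv$. They are normal to the section, and
their determinant at $t=1$ in a parallel frame is
\[
d_p(X)=\det\Big(\cos\sqrt{R_X}-\frac{\sin\sqrt{R_X}}{\sqrt{R_X}}\,A_X\Big)\Big|_{T_pL}.
\]

We will use the following standard fact twice. Let $J_v$ be Jacobi fields along a geodesic in a section,
depending linearly on $v\in T_pL$ and normal to the section. Assume that
$\ip{J_u'}{J_v}=\ip{J_u}{J_v'}$ and that the evaluation map $J(t)\colon v\mapsto J_v(t)$ is injective for
some~$t$. Then for every $t$ the map $v\mapsto J_v'(t)$ sends $\ker J(t)$ isomorphically onto the
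orthogonal complement of the image of $J(t)$ in the normal space of the section. In particular,
\begin{equation}\label{EqOrder}
\det J\ \text{ vanishes at $t$ to order exactly }\dim\ker J(t).
\end{equation}

Let $\mathcal E$ be the set of finite sums $\varphi(t)=\sum_jP_j(t)e^{i\mu_jt}$, with polynomials $P_j$ and
real numbers~$\mu_j$, such that $\varphi$ is real on~$\R$, $\varphi(0)=1$, and all complex zeros of
$\varphi$ are real.

\begin{lemma}\label{RealZeros}
A function in $\mathcal E$ is determined by its zeros and their orders. For every $X\in\nu$, the function
$t\mapsto d_p(tX)$ belongs to~$\mathcal E$.
\end{lemma}

\begin{proof}
By Hadamard's factorization theorem, the quotient of two functions in $\mathcal E$ with the same zeros is
$e^{at}$, and $a$ is real. Since the functions $t^je^{\mu t}$ are linearly independent, $a=0$.

For the second assertion, only the reality of the zeros needs proof. If $d_p(tX)=0$ with $t\in\C$, there is
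a solution $y\colon[0,1]\to(T_pL)_\C$ of $y''+t^2R_Xy=0$ with $y(0)=v\ne0$, $y'(0)=-tA_Xv$ and $y(1)=0$.
Integration by parts gives
\[
t^2\int_0^1\ip{R_Xy}{\bar y}+t\,\ip{A_Xv}{\bar v}-\int_0^1|y'|^2=0.
\]
The middle coefficient is real, the first integral is nonnegative and the second is positive. Hence $t$ is
real.
\end{proof}

\begin{proposition}\label{Equivalent}
The following are equivalent: $L$ is isoparametric; $L$ has parallel focal structure; the function $d_p$
does not depend on~$p$.
\end{proposition}

\begin{proof}
The mean curvature of a parallel submanifold in the radial direction is, up to normalization, the
derivative of $\log d_p(tX)$. Since $d_p$ is analytic and $d_p(0)=1$, the first and the third condition are
equivalent; cf.\ \cite[Corollary~2.6]{hlo}.

The corank of the normal exponential map at $tX$ is the sum of $\dim\ker J(t)$ and the corank of the
exponential map of the section. The latter does not depend on~$p$. By \eqref{EqOrder}, the second condition
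therefore says that the real zeros of $t\mapsto d_p(tX)$ and their orders do not depend on~$p$. Now apply
Lemma~\ref{RealZeros}.
\end{proof}

\subsection{Walls}\label{Setting}
For the rest of this section and in Section~\ref{Extension} we assume that $L$ is isoparametric, of
positive dimension and of codimension $k\ge1$, and that one of the following holds.
\begin{itemize}
\item The sections are flat. Then we put $N=\R^k$.
\item $M$ has rank one, $k\ge2$, and the sections have constant curvature~$1$. Then we let $N$ be the unit
sphere in $\R^{k+1}$.
\end{itemize}
A {\em hyperplane} $H\subset N$ is the zero set of a non-constant affine function $\ell_H$ in the first
case, and of a non-zero linear function $\ell_H$ in the second. We denote the reflection in $H$ by~$s_H$.

Fix $o\in N$ and identify $T_oN$ with~$\nu$. Define $\Phi\colon L\times N\to M$ by letting
$\Phi(p,\cdot\,)$ be the totally geodesic isometric immersion which sends $o$ to $p$ and induces the
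identification $\nu=\nu_pL$. For $v\in T_pL$ and $x\in N$ put $J_v(x)=d\Phi_{(p,x)}(v,0)$. The field $J_v$
is a Jacobi field along every geodesic of~$N$, because $\Phi$ is a variation through totally geodesic maps.
In particular it is analytic. Along the geodesics starting at $o$ it is the field considered above, so it
is everywhere normal to the section.

Let $J_p(x)$ be the map $v\mapsto J_v(x)$ into the normal space of the section. Its determinant
$\delta(x)$ is an analytic function on $N$ with $\delta(\exp_oX)=d_p(X)$. By Proposition~\ref{Equivalent},
$\delta$ does not depend on~$p$.

For commuting vector fields $u,v$ on $L$ and a vector field $Y$ on~$N$, we have
$\ip{\nabla_YJ_u}{J_v}=\ip{\nabla_u\,d\Phi(Y)}{J_v}=-\ip{d\Phi(Y)}{\nabla_uJ_v}$. This is symmetric in $u$
and~$v$, so
\begin{equation}\label{EqSym}
\ip{\nabla_YJ_u}{J_v}=\ip{J_u}{\nabla_YJ_v}.
\end{equation}

\begin{lemma}\label{Walls}
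The zero set of $\delta$ is the union of a locally finite family of hyperplanes, called {\em walls}. There
are integers $m_H\ge1$ such that near each $x\in N$ the function $\delta$ is the product of
$\prod_{H\ni x}\ell_H^{m_H}$ and a non-vanishing analytic function. Moreover,
$\dim\ker J_p(x)=\sum_{H\ni x}m_H$ for all $p\in L$.
\end{lemma}

\begin{proof}
Let $\mathcal K=\ker J_p(x)$ have dimension $m>0$. By \eqref{EqSym}, for each $Y\in T_xN$ the map
$B_Yv=\nabla_YJ_v$ sends $\mathcal K$ to the orthogonal complement of the image of $J_p(x)$. If $Y_0$ is
tangent to a geodesic joining $x$ to~$o$, then $B_{Y_0}$ is an isomorphism onto this complement, and
$\delta$ vanishes to order $m$ along that geodesic by~\eqref{EqOrder}. Differentiating \eqref{EqSym} at $x$
gives
\[
\ip{B_Yu}{B_Xv}=\ip{B_Xu}{B_Yv}\qquad\text{for }u,v\in\mathcal K,\ X,Y\in T_xN.
\]
Hence the operators $B_{Y_0}^{-1}B_Y$ are symmetric for the inner product $\ip{B_{Y_0}u}{B_{Y_0}v}$ on
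$\mathcal K$, and they commute.

Choose a common eigenbasis $v_1,\dots,v_m$, with eigenvalues $\lambda_i(Y)$. The $\lambda_i$ are linear
forms with $\lambda_i(Y_0)=1$. For $Y\in\ker\lambda_i$, the Jacobi field $J_{v_i}$ along $\exp_x(tY)$ has
zero initial data. So $J_{v_i}$ vanishes on the hyperplane $H_i=\exp_x(\ker\lambda_i)$. Thus $\delta$
vanishes on each $H_i$ and is divisible by $\ell_{H_1}\cdots\ell_{H_m}$ near~$x$. The quotient is non-zero
at~$x$, by the order of vanishing in the direction~$Y_0$. Finally, the exponent of $\ell_H$ in this local
factorization is locally constant along~$H$, and $H$ is connected.
\end{proof}

The proof of the next lemma is modelled on M\"unzner's treatment of the focal submanifolds of isoparametric
hypersurfaces in spheres~\cite{muenzner}.

\begin{lemma}\label{Reflection}
For every wall $H$ we have $\delta\circ s_H=(-1)^{m_H}\delta$.
\end{lemma}

\begin{proof}
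Put $m=m_H$, let $\mathbf n$ be a unit normal field of $H$ in~$N$, and let $x_0\in H$ lie on no other wall.
By Lemma~\ref{Walls}, the restriction of $\Phi$ to $L\times H$ has constant rank $\dim M-m-1$ near
$(p,x_0)$. So it maps a neighbourhood of this point onto a submanifold $P$ of codimension $m+1$. The fibre
over $q=\Phi(p,x_0)$ is $S\times\{x_0\}$, where $S\subset L$ is an $m$-dimensional submanifold tangent to
the kernels of the maps $J_{p'}(x_0)$.

The unit vectors $u(p',x)=d\Phi_{(p',x)}(0,\mathbf n)$ are normal to~$P$. The differential of the map
$p'\mapsto u(p',x_0)$ on $S$ is $v\mapsto\nabla_{\mathbf n}J_v$, which is injective. So the image of this
map contains an open subset $\Omega$ of the $m$-dimensional unit sphere in $\nu_qP$.

For $\xi\in\nu_qP$, let $\Theta(\xi)$ be the Jacobian of the normal exponential map of $P$ at~$\xi$. It is
the determinant of the endomorphism
\[
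a+b\ \longmapsto\ \cos\sqrt{R_\xi}\;a+\frac{\sin\sqrt{R_\xi}}{\sqrt{R_\xi}}\,\big(b-A^P_\xi a\big)
\]
of $T_qP\oplus\nu_qP$. Hence $\Theta$ is analytic on $\nu_qP$, and $\Theta(0)=1$. For a unit vector $u$,
the function $t^m\Theta(tu)$ is the determinant of a basis of the space of $P$-Jacobi fields orthogonal to
the geodesic $\exp_q(tu)$.

For $u\in\Omega$ we obtain another basis of this space by varying $(p',x)\in L\times H$ in the family of
geodesics $\Phi(p',\exp_x(t\mathbf n))$, all of which start orthogonally to~$P$. This basis consists of
fields $J_v$ along $\gamma(t)=\exp_{x_0}(t\mathbf n)$ and of $k-1$ fields of the form $c(t)e(t)$. Here $e$
is parallel and tangent to the section, and $c(t)=1$ in the flat case, $c(t)=\cos t$ in the spherical case.
Let $a_0t^m$ be the leading term of $\delta(\gamma(t))$. Comparing the two determinants, we get
\[
\Theta(tu)=\frac{c(t)^{k-1}\,\delta(\gamma(t))}{a_0t^m}\qquad\text{for all }u\in\Omega.
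\]
The right hand side does not depend on~$u$. The unit sphere of $\nu_qP$ is connected because $m\ge1$, so by
analyticity the equation holds for all unit vectors~$u$. Replacing $u$ by $-u$ yields
$\delta(\gamma(-t))=(-1)^m\delta(\gamma(t))$ for small~$t$. As $x_0$ varies, this proves the assertion on
an open subset of~$N$, and hence everywhere.
\end{proof}

\subsection{The Weyl group}
Let $W$ be the group generated by the reflections in the walls. By Lemma~\ref{Reflection}, it permutes the
walls and preserves their multiplicities. It is discrete: choose finitely many walls whose normals span the
same space as the normals of all walls; an element of $W$ close to the identity preserves each of the
corresponding functions $\ell_H$ and is therefore trivial. We recall the structure of such groups from
\cite[Ch.~V, \S3 and Ch.~VI, \S2]{bourbaki}. Points outside the walls, such as~$o$, have trivial
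stabilizer. In the spherical case $W$ is a finite reflection group of $\R^{k+1}$. In the flat case
\[
N=N'\times N'',\qquad W=W'\times W'',
\]
where, for a suitable choice of origin, $W'$ is a finite linear reflection group of $N'$ and $W''$ is the
affine Weyl group of a root system in~$N''$.

Let $\Lambda\subset N''$ be the translation lattice of~$W''$. The walls of $W''$ form finitely many
$\Lambda$-orbits. We write these orbits as $\{\alpha_j\in\pi\Z\}$ with affine functions $\alpha_j$ on $N''$
and denote their multiplicities by~$m_j$.

\begin{proposition}\label{Product}
Up to a constant factor, $\delta$ is equal to
\[
\prod_{H}\ell_H^{m_H}\ \text{ in the spherical case,}\qquad
\prod_{H\text{ wall of }W'}\ell_H^{m_H}\;\prod_j(\sin\alpha_j)^{m_j}\ \text{ in the flat case.}
\]
In the spherical case $W$ is non-trivial.
\end{proposition}

\begin{proof}
Normalize the product to have value $1$ at~$o$. Its restriction to a geodesic starting at $o$ belongs
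to~$\mathcal E$. By Lemma~\ref{Walls} it has the same zeros, with the same orders, as the restriction
of~$\delta$. So the two functions agree by Lemma~\ref{RealZeros}.

In the spherical case $M$ has positive curvature. For $X\ne0$, the second derivative of $\log d_p(tX)$ at
$t=0$ is then $-\tr A_X^2-\tr R_X|_{T_pL}<0$. Hence $\delta$ is not constant, and there is at least one
wall.
\end{proof}

\section{Extension of invariant functions}\label{Extension}

After shrinking~$L$, the map $\Phi$ restricts to a diffeomorphism from $L\times O$ onto a connected open
set $U\subset M$, where $O\subset N$ is a small ball around~$o$. The projection $\sigma\colon U\to O$ is a
Riemannian submersion with integrable horizontal distribution. The volume form of $U$ is $\delta$ times the
product volume form. Therefore
\begin{equation}\label{EqRadial}
\Delta(f\circ\sigma)=(Df)\circ\sigma,\qquad\text{where}\quad
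Df=\Delta_Nf+\ip{\nabla\log|\delta|}{\nabla f}.
\end{equation}

We define an algebra $\cA$ of real $W$-invariant functions on~$N$. In the spherical case it consists of the
restrictions of the $W$-invariant polynomials on $\R^{k+1}$. In the flat case $\cA=\cA'\otimes\cA''$, where
$\cA'$ consists of the $W'$-invariant polynomials on $N'$ and $\cA''$ of the $W''$-invariant (in particular
$\Lambda$-periodic) trigonometric polynomials on~$N''$. The first part of the next lemma is the familiar
triangularity of radial Laplacians, cf.~\cite{ho}.

\begin{lemma}\label{Algebra}
The algebra $\cA$ is a union of finite-dimensional $D$-invariant subspaces. It is generated by $k$
functions $f_1,\dots,f_k$ whose differentials at $o$ are linearly independent.
\end{lemma}

\begin{proof}
The operator $D$ commutes with $W$ by Lemma~\ref{Reflection}. We compute it from
Proposition~\ref{Product}. If a polynomial $f$ is invariant under~$s_H$, then its derivative $\partial_Hf$
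in the direction of the Euclidean gradient of $\ell_H$ is divisible by~$\ell_H$. On the sphere we have
$\ip{\nabla\ell_H}{\nabla f}=\partial_Hf-n\ell_Hf$ for $f$ homogeneous of degree~$n$. Thus in the spherical
case $D$ preserves the space of invariant polynomials of degree at most~$n$.

In the flat case $D=D'+D''$ with operators $D'$ on $N'$ and $D''$ on~$N''$. As before, $D'$ preserves
$\cA'$ and does not raise the degree. Let $f\in\cA''$ have all its frequencies in the ball of
radius~$\rho$. The first order part of $D''f$ is $\sum_jm_j\cot\alpha_j\cdot h_j$, where
$h_j=\ip{\nabla\alpha_j}{\nabla f}$. By reflection invariance, $h_j$ vanishes on $\{\alpha_j\in\pi\Z\}$.
Put $z=e^{2i\alpha_j}$ and write $h_j=\sum_\mu e^{i\mu}P_\mu(z)$, with Laurent polynomials $P_\mu$ and
frequencies $\mu$ which are distinct modulo $2\Z\,d\alpha_j$. These $e^{i\mu}$ are linearly independent on
$\{z=1\}$, so $P_\mu(1)=0$ for all~$\mu$. Since $\cot\alpha_j=i(z+1)/(z-1)$, the product
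$\cot\alpha_j\cdot h_j$ is a trigonometric polynomial whose frequencies lie in the convex hull of those
of~$h_j$. So $D''f\in\cA''$ again has its frequencies in the ball of radius~$\rho$. This proves the first
assertion.

By Chevalley's theorem, $\cA'$ has $\dim N'$ generators. The complexification of $\cA''$ is generated by
the $\dim N''$ orbit sums of the fundamental weights \cite[Ch.~VI, \S3.4]{bourbaki}. Complex conjugation
permutes these, so real and imaginary parts provide the same number of real generators. In the spherical
case $W$ is non-trivial, so $|x|^2$ is not a polynomial in linear invariants and may be taken as one of the
$k+1$ basic invariants. The other $k$ then generate~$\cA$.

Finally, $o$ has trivial stabilizer. Interpolation and averaging show that $\cA$ contains functions with
any prescribed differential at~$o$. Hence the differentials of $k$ generators are independent at~$o$.
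\end{proof}

The following proposition does not depend on the preceding discussion. The bilinear operators in its proof
are the iterated gradients of the Laplacian. On Euclidean space such iterations were used by
M\"unzner~\cite{muenzner}, and they appear as the higher products of Mendes and Radeschi~\cite{mr}.

\begin{proposition}\label{Continuation}
Let $U\subset M$ be open and connected. Let $\mathcal C\subset C^\infty(U)$ be a subalgebra which is a
union of finite-dimensional $\Delta$-invariant subspaces. Then every $f\in\mathcal C$ is the restriction of
a real analytic function on~$M$.
\end{proposition}

\begin{proof}
Let $X_1,\dots,X_d$ be an orthonormal basis of~$\g$, regarded as Killing fields on~$M$. Then
$\Delta=\sum_aX_a^2$, and $\Delta$ commutes with each~$X_a$. For a word $I=(a_1,\dots,a_j)$ of length
$|I|=j$ put $X_I=X_{a_1}\cdots X_{a_j}$, and define
\[
\Gamma_j(h,h')=\sum_{|I|=j}(X_Ih)(X_Ih').
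\]
Then $\Gamma_0(h,h')=hh'$, and the product rule gives
\begin{equation}\label{EqGamma}
2\Gamma_{j+1}(h,h')=\Delta\Gamma_j(h,h')-\Gamma_j(\Delta h,h')-\Gamma_j(h,\Delta h').
\end{equation}
Choose finite-dimensional $\Delta$-invariant subspaces $\mathcal P,\mathcal Q\subset\mathcal C$ with
$f\in\mathcal P$ and $\mathcal P\cdot\mathcal P\subset\mathcal Q$. By \eqref{EqGamma}, each $\Gamma_j$
belongs to the finite-dimensional space of bilinear maps $\mathcal P\times\mathcal P\to\mathcal Q$, and
$\Gamma_j=\tau^j\Gamma_0$ for a fixed endomorphism $\tau$ of that space. So $\Gamma_j(f,f)$ grows at most
exponentially in~$j$. Hence there is $C>0$ such that on each compact subset of~$U$
\begin{equation}\label{EqBound}
|X_If|\le\mathrm{const}\cdot C^{|I|}\qquad\text{for all words }I.
\end{equation}

Fix $p\in U$ and put $\tilde f(g)=f(g^{-1}p)$ for $g\in G$ near the identity~$e$. Then \eqref{EqBound}
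holds for $\tilde f$ near~$e$, if the $X_a$ are now read as left invariant fields on~$G$. Taylor's formula
along one-parameter subgroups gives $\tilde f(\exp X)=\sum_j(X^j\tilde f)(e)/j!$ for small $X\in\g$. In
particular, $f$ is analytic on~$U$.

Let $\mathcal B$ be the space of germs $h$ of analytic functions at $e$ for which
\[
\|h\|=\sup_IC^{-|I|}\,|(X_Ih)(e)|
\]
is finite. It contains~$\tilde f$. It is a Banach space, since the Taylor series of
$h(\exp\sum_ax_aX_a)$ is dominated by $\|h\|\exp(C\sum_a|x_a|)$. Each $X_a$ acts on $\mathcal B$ with norm
at most~$C$. As $G$ is simply connected, this representation of $\g$ by bounded operators integrates to an
analytic homomorphism $\varrho\colon G\to\mathrm{GL}(\mathcal B)$, see \cite[Ch.~III, \S6.1]{bourbaki}.

The function $g\mapsto(\varrho(g)\tilde f)(e)$ is analytic on $G$ and agrees with $\tilde f$ near~$e$. By
analyticity, it is invariant under left multiplication by the connected group $K=G_p$. So it descends to an
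analytic function on $M$ which agrees with $f$ near~$p$, and hence on~$U$.
\end{proof}

We need a theorem of Alexandrino~\cite{alexandrino}, see also \cite[Theorem~3.2]{alexandrino2}. A map $F$
from a Riemannian manifold to $\R^k$ is {\em transnormal} if it has a non-empty regular level set, and if
every regular level set has a neighbourhood on which $F$ is a Riemannian submersion with integrable
horizontal distribution, for some metric on the image. The theorem says that {\em if $F$ is an analytic
transnormal map on a complete analytic Riemannian manifold, then each connected component of a regular level
set is a regular leaf of a polar foliation.}

\begin{theorem}\label{Leaf}
Under the assumptions of Section~\ref{Setting}, a neighbourhood of any point of $L$ is an open part of a
closed embedded analytic submanifold $\hat L\subset M$ which is a regular leaf of a polar foliation
of~$M$. The normal bundle of $\hat L$ is globally flat.
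\end{theorem}

\begin{proof}
By \eqref{EqRadial} and Lemma~\ref{Algebra}, Proposition~\ref{Continuation} applies to the algebra
$\{f\circ\sigma\mid f\in\cA\}$. So the functions $f_i\circ\sigma$ extend to analytic functions $F_i$
on~$M$. Put $F=(F_1,\dots,F_k)$. The functions
\[
2\ip{\nabla f_i}{\nabla f_j}=D(f_if_j)-f_iDf_j-f_jDf_i
\]
lie in~$\cA$. Hence there are polynomials $b_{ij}$ such that
\[
\ip{\nabla F_i}{\nabla F_j}=b_{ij}(F),\qquad
[\nabla F_i,\nabla F_j]\wedge\nabla F_1\wedge\dots\wedge\nabla F_k=0
\]
on~$U$. By analyticity these equations hold on~$M$.

Consequently the regular points of $F$ form the set $\{\det b(F)\ne0\}$, which is a union of level sets. On
this set $F$ is a Riemannian submersion for the metric $(b_{ij})^{-1}$, with integrable horizontal
distribution. By Lemma~\ref{Algebra}, the piece $L=\sigma^{-1}(o)$ is an open part of a regular level set.
Let $\hat L$ be the component of this level set which contains it. By Alexandrino's theorem, $\hat L$ is a
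regular leaf of a polar foliation. The fields $\nabla F_i$ are basic and the horizontal distribution is
integrable, so they form a parallel normal frame along~$\hat L$.
\end{proof}

For compact isoparametric submanifolds with flat sections, a description as level sets of eigenfunctions
was obtained in \cite[Corollary~7.7]{hlo} by lifting to Hilbert space. In the proof above the functions are
constructed from a germ, and the global submanifold is obtained from them.

\section{Proofs of the main results}\label{Proofs}

Let $L\subset M$ have sections and let the normal curvature vanish at~$p$. Write
$\nu_pL=\nu_0\oplus\nu_1\oplus\dots\oplus\nu_s$, with $\nu_0$ abelian and $\nu_1,\dots,\nu_s$ irreducible.
Fix $j\ge1$ and let $\nu'$ be the sum of the summands other than~$\nu_j$. For $X\in\nu_j$, extend $A_X$ by
zero from $T_pL$ to $T_pL\oplus\nu'$, which is the orthogonal complement of~$\nu_j$. Since
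$[\nu_j,\nu']=0$, the equations \eqref{EqS} and \eqref{EqR} remain valid for $X,Y,Z\in\nu_j$. So
Theorem~\ref{Factor} applies to~$\nu_j$, with $\nu'\subset V_0$. We obtain:

\begin{itemize}
\item[$(*)$] For each $j\ge1$ there is an irreducible de Rham factor $M^{(j)}$ of $M$ whose tangent space
contains $\nu_j$ and is orthogonal to all $\nu_i$ with $i\ne j$. Either $\nu_j=T_pM^{(j)}$, or $M^{(j)}$
has rank one and $\nu_j$ has constant curvature.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{ThmFlat}]
Passing to universal covers, we may assume that $M$ is simply connected. Let $p$ be a point where the
normal curvature vanishes. If $\nu_pL$ is not abelian, then $(*)$ gives $\nu_1=T_pM$, because $M$ is
irreducible of rank greater than one. This contradicts $\dim L>0$. So $\nu_pL$ is abelian, and by
Lemma~\ref{Basic} so is every other normal space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmSplit}]
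Statement $(*)$ holds at every point of~$L$. By Lemma~\ref{Basic}, normal parallel transport along a curve
carries the decomposition of one normal space into that of the other. By continuity, the factors $M^{(j)}$
do not change along the curve.

Let $M'$ be the product of those $M^{(j)}$ for which $\nu_j=T_pM^{(j)}$. Let $M_1,\dots,M_r$ be the other
$M^{(j)}$, and let $M_0$ be the product of all remaining factors of~$M$. Then $\nu_0$ is tangent to~$M_0$.
So at every point the normal space of~$L$, and hence its tangent space, is the sum of its intersections
with the tangent spaces of $M_0,\dots,M_r,M'$. These intersections have constant dimensions.

The projections of $L$ to the factors therefore have constant rank. Locally their images are submanifolds
$L_0,\dots,L_r$ and a point $q\in M'$. By a dimension count, $L$ is locally open in their product. The
normal bundle of a product, with its connection, is the sum of the normal bundles of the factors. So each
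$L_i$ is locally polar, and its sections have the stated properties by~$(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmExtend}]
Conditions (1) and (2) are equivalent by Proposition~\ref{Equivalent}, and (3) implies (1) by
\cite[Theorem~1.1]{lr}.

Assume (1), and write $L$ near a point $p$ as a product according to Theorem~\ref{ThmSplit}. The function
$d_p$ is the product of the corresponding functions of the factors, so each $L_i$ is isoparametric. A
factor which is a point, or which is open in its ambient factor, is an open part of a leaf of a trivial
foliation. All other factors satisfy the assumptions of Section~\ref{Setting} after rescaling, and
Theorem~\ref{Leaf} applies to them.

Taking products, we find that a neighbourhood of $p$ in $L$ is an open part of a regular leaf $\hat L_p$ of
a polar foliation of~$M$. This leaf is connected, closed, embedded and analytic. Two such submanifolds
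coincide if they have a non-empty open part in common. So $\hat L_p$ is locally independent of~$p$. Since
$L$ is connected, (3) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorHermann}]
By the preceding proof, $L$ is an open part of a compact connected leaf $\hat L$ with globally flat normal
bundle. By Theorem~\ref{ThmExtend}, $\hat L$ has parallel focal structure, and by Theorem~\ref{ThmFlat} its
normal spaces are abelian. These properties say that $\hat L$ is equifocal~\cite{tt}.

Now let the codimension be at least two. Since $M$ is irreducible, Ewert's splitting theorem~\cite{ewert}
shows that $\hat L$ is irreducible. By Christ's theorem~\cite{christ}, see also~\cite{gh}, an irreducible
equifocal submanifold of codimension at least two in a simply connected compact symmetric space is a
principal orbit of a hyperpolar action. By~\cite{k02}, every non-trivial hyperpolar action of cohomogeneity
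at least two on an irreducible symmetric space of compact type is orbit equivalent to a Hermann action,
that is, to the action of a connected group whose Lie algebra is the fixed point set of an involution
of~$\g$.
\end{proof}

\end{document}
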